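\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\QG}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[$L_p$-$L_q$ Fourier multipliers without interpolation]
{$L_p$-$L_q$ Fourier multipliers on locally compact quantum groups without interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
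Let $\QG$ be a locally compact quantum group such that the left Haar weights of $\QG$ and of its dual $\widehat{\QG}$ are traces. Let $1<p\le 2\le q<\infty$ and $1/r=1/p-1/q$. A theorem of H.~Zhang, extending one of H\"ormander, says that every symbol in $L_{r,\infty}(\QG)$ defines a bounded Fourier multiplier from $L_p(\widehat{\QG})$ to $L_q(\widehat{\QG})$. We prove it by expanding a square, applying H\"older's inequality and summing a geometric series. No interpolation theorem is used, and the bound is explicit:
\[
\|m_x:L_p(\widehat{\QG})\to L_q(\widehat{\QG})\|\le 8\sqrt{p'q}\,\|x\|_{L_{r,\infty}(\QG)}.
\]
Combined with Terp's Hausdorff--Young inequality, the argument also applies to non-unimodular groups, a case left open by Zhang.
\end{abstract}

\maketitle

\section{Introduction}

A function $\phi$ on $\mathbb{R}^n$ determines a \emph{Fourier multiplier} $m_\phi$ through the formula
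\[
\widehat{m_\phi f}=\phi\widehat{f}.
\]
H\"ormander \cite[Theorem 1.11]{Hor60} showed that for $1<p\le 2\le q<\infty$ a condition on the size of $\phi$ already makes $m_\phi$ bounded from $L_p(\mathbb{R}^n)$ to $L_q(\mathbb{R}^n)$: it suffices that $\phi\in L_{r,\infty}(\mathbb{R}^n)$, where $1/r=1/p-1/q$. His proof passes through a Paley-type inequality, which comes from the Marcinkiewicz interpolation theorem. The same route was taken by Akylzhanov and Ruzhansky \cite{AR16} for unimodular groups, and by Akylzhanov, Majid and Ruzhansky \cite{AMR18} for compact quantum groups of Kac type. Zhang \cite[Theorem 1.3]{Zha23} then found a shorter argument and a common generalization, which is the following theorem with an unspecified constant $c_{p,q}$. Throughout, $p'$ is the exponent conjugate to $p$.

\begin{thm}\label{thm:main}
Let $\QG$ be a locally compact quantum group with dual $\widehat{\QG}$, and assume that their left Haar weights $\varphi$ and $\widehat{\varphi}$ are traces. Let $1<p\le 2\le q<\infty$ and $1/r=1/p-1/q$. If $x\in L_{r,\infty}(\QG,\varphi)$, then $m_x:\F(y)\mapsto\F(xy)$ is an $L_p$-$L_q$ Fourier multiplier, and
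\[
\|m_x:L_p(\widehat{\QG},\widehat{\varphi})\to L_q(\widehat{\QG},\widehat{\varphi})\|
\le 8\sqrt{p'q}\,\|x\|_{L_{r,\infty}(\QG,\varphi)}.
\]
\end{thm}

Zhang's proof is the simplest earlier one that we know of. It is a chain of four inequalities in the noncommutative Lorentz spaces $L_{p,q}$. Two of them are the H\"older inequality and the inclusions for that scale. The other two, which carry the difficulty, are Lorentz space versions of the Hausdorff--Young inequality for the Fourier transform $\F$ and for its inverse. They are obtained from the theorem that identifies the real interpolation spaces of noncommutative $L_p$-spaces. Ruzhansky and Tulenov \cite{RT24} later used the same chain for general semifinite von Neumann algebras, quoting the noncommutative Marcinkiewicz theorem at this point.

Our purpose is to give a direct proof of Theorem \ref{thm:main} which needs none of these four inequalities, no real or complex interpolation, and not even the ordinary Hausdorff--Young inequality. About $\F$ we use only that it is unitary on $L_2$ and contractive from $L_1$ to $L_\infty$. For $p=2$, we cut the symbol into dyadic spectral pieces, so that $\F(xy)=\sum_j f_j$, and write
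\begin{equation}\label{eq:idea}
\Big\|\sum_j f_j\Big\|_q^2\le\sum_{j,k}\|f_jf_k^*\|_{q/2}.
\end{equation}
H\"older's inequality, with one exponent below $q$ and one above, shows that the terms decay geometrically in $|j-k|$. The general case follows by writing the symbol as a product of two factors.

These devices are classical in the commutative setting. On $\mathbb{R}^n$ the case $p=2$ contains the Sobolev embedding of $\dot H^\alpha$ into $L_q$, which Chemin and Xu \cite{CX97} derived from the same two properties of $\F$ by estimating distribution functions. Expanding a power of a dyadic sum and applying H\"older's inequality with unequal exponents is familiar from proofs of refined Sobolev and Strichartz inequalities; see Killip and Visan \cite{KVi13}. Our bound for a single $f_j$ is a Bernstein--Nikolskii inequality; noncommutative versions can be found in \cite{RST24,WY26}. The factorization is the usual $TT^*$ argument. What we add is the observation that the spectral projections of the symbol can play the part of the dyadic annuli, and that \eqref{eq:idea} requires neither commutativity nor a square function estimate.

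Real interpolation is the reason for the traciality assumption in \cite{Zha23}, and that paper ends by asking whether the estimate survives for non-unimodular groups, with a suitable definition of the multiplier. As a by-product we obtain a positive answer for the definition that goes with Terp's Fourier transform \cite{Ter17}. Formally it reads $m_\phi:\lambda(y)\delta^{1/p}\mapsto\lambda(\phi y)\delta^{1/q}$, where $\lambda$ is the left regular representation and $\delta$ is the modular function.

\begin{thm}\label{thm:nonunimodular}
Let $G$ be any locally compact group, with left Haar measure $\mu$. Let $1<p\le 2\le q<\infty$ and $1/r=1/p-1/q$. If $\phi\in L_{r,\infty}(G,\mu)$, then the multiplier $m_\phi$ of \eqref{eq:def nonunimodular} is defined on all of $L_p(\widehat{G})$, and
\[
\|m_\phi:L_p(\widehat{G})\to L_q(\widehat{G})\|\le 8\sqrt{p'q}\,\|\phi\|_{L_{r,\infty}(G,\mu)}.
\]
\end{thm}

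Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:fourier} defines $\F$ and $m_x$. The whole proof of Theorem \ref{thm:main} is in Subsection \ref{subsec:main}. The rest of Section \ref{sec:proofs} contains the proof of Theorem \ref{thm:nonunimodular} and some remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Noncommutative $L_p$-spaces and weak $L_p$-spaces}
Our references are \cite{FK86,PX03}. Let $\tau$ be a normal semifinite faithful trace on a von Neumann algebra $\M$, and let $L_0$ be the $*$-algebra of $\tau$-measurable operators. For $1\le p<\infty$, the Banach space $L_p$ consists of all $f\in L_0$ with $\|f\|_p=\tau(|f|^p)^{1/p}<\infty$, and $L_\infty=\M$. Each $L_p$ embeds continuously into $L_0$ with its Hausdorff topology of convergence in measure, and $L_1\cap L_\infty$ is dense in $L_p$ for $p<\infty$. We have $\|f^*\|_p=\|f\|_p$, $|\tau(f)|\le\|f\|_1$, and H\"older's inequality
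\[
\|fg\|_p\le\|f\|_{p_0}\|g\|_{p_1},\qquad 1/p=1/p_0+1/p_1 .
\]
For $2\le t\le\infty$, functional calculus gives
\begin{equation}\label{eq:calculus}
\|f\|_t^2=\|ff^*\|_{t/2},\qquad \|f\|_t\le\|f\|_2^{2/t}\|f\|_\infty^{1-2/t}.
\end{equation}
For finite $t$, the latter is just $|f|^t\le\|f\|_\infty^{t-2}|f|^2$.

For $r<\infty$, the \emph{weak $L_r$-space} $L_{r,\infty}$ consists of all $x\in L_0$ for which
\[
\|x\|_{r,\infty}=\sup_{\alpha>0}\,\alpha\,\tau\big(\chi_{(\alpha,\infty)}(|x|)\big)^{1/r}
\]
is finite. This is the same number as $\sup_{t>0}t^{1/r}\mu_t(x)$, where $\mu_t(x)$ are the generalized singular numbers. We put $L_{\infty,\infty}=\M$.

\subsection{Locally compact quantum groups}
A \emph{locally compact quantum group} $\QG=(\M,\Delta,\varphi,\psi)$ is a von Neumann algebra with a comultiplication and with left and right invariant normal semifinite faithful weights \cite{KV00,KV03}. We need only the definition of the dual left Haar weight.

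Let $\n_\varphi=\{z\in\M:\varphi(z^*z)<\infty\}$, let $\Lambda:\n_\varphi\to H$ be the GNS map of $\varphi$, and let $W\in\M\overline{\otimes}B(H)$ be the multiplicative unitary. The von Neumann algebra $\widehat{\M}$ of the dual $\widehat{\QG}$ is generated by the operators
\[
\lambda(\omega)=(\omega\otimes\id)W,\qquad\omega\in\M_*.
\]
Let $\I$ be the set of $\omega\in\M_*$ for which there is a vector $\xi(\omega)\in H$ with $\omega(z^*)=\langle\xi(\omega),\Lambda(z)\rangle$ for all $z\in\n_\varphi$. By definition, the dual left Haar weight $\widehat{\varphi}$ has a GNS map $\widehat{\Lambda}:\n_{\widehat{\varphi}}\to H$ with dense range in the same space $H$, the set $\lambda(\I)$ is a $\sigma$-strong$^*$-norm core for $\widehat{\Lambda}$, and
\begin{equation}\label{eq:dual weight}
\widehat{\Lambda}(\lambda(\omega))=\xi(\omega),\qquad\omega\in\I.
\end{equation}

\section{Fourier transform and Fourier multipliers}\label{sec:fourier}

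Except in Subsection \ref{subsec:nonunimodular}, $\varphi$ and $\widehat{\varphi}$ are from now on traces. We abbreviate $L_p(\M,\varphi)$ and $L_p(\widehat{\M},\widehat{\varphi})$ to $L_p(\QG)$ and $L_p(\widehat{\QG})$. The \emph{Fourier transform} of $y\in L_1(\QG)$ is $\F(y)=\lambda(\varphi_y)$, where $\varphi_y=\varphi(y\,\cdot)\in\M_*$. The following standard fact (see \cite{Cas13}) is little more than a restatement of \eqref{eq:dual weight}.

\begin{prop}\label{prop:fourier}
The map $\F$ extends linearly to $L_1(\QG)+L_2(\QG)$ in such a way that
\begin{enumerate}
\item $\F:L_1(\QG)\to L_\infty(\widehat{\QG})$ is a contraction;
\item $\F:L_2(\QG)\to L_2(\widehat{\QG})$ is unitary.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) holds because $\|W\|=1$ and $\|\varphi_y\|=\|y\|_1$. The maps $\Lambda$ and $\widehat{\Lambda}$ extend to unitaries from $L_2(\QG)$ and $L_2(\widehat{\QG})$ onto $H$. If $y\in L_1(\QG)\cap L_2(\QG)$, then $\varphi_y(z^*)=\langle\Lambda(y),\Lambda(z)\rangle$ for $z\in\n_\varphi$, so $\widehat{\Lambda}(\F(y))=\Lambda(y)$ by \eqref{eq:dual weight}. Thus $\F$ agrees on the intersection with the unitary $\widehat{\Lambda}^{-1}\Lambda$, which provides the extension.
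\end{proof}

\begin{defn}\label{def:multiplier}
Let $x\in L_0(\QG)$. Suppose that $xy\in L_1(\QG)+L_2(\QG)$ and
\[
\|\F(xy)\|_q\le C\|\F(y)\|_p
\]
for all $y\in L_2(\QG)$ with $\F(y)\in L_p(\widehat{\QG})$. By Proposition \ref{prop:fourier}(2), these $\F(y)$ make up the dense subspace $L_2(\widehat{\QG})\cap L_p(\widehat{\QG})$ of $L_p(\widehat{\QG})$. So $\F(y)\mapsto\F(xy)$ has a unique bounded extension $m_x:L_p(\widehat{\QG})\to L_q(\widehat{\QG})$, of norm at most $C$. It is called an \emph{$L_p$-$L_q$ Fourier multiplier}.
\end{defn}

Allowing $y\in L_1(\QG)+L_2(\QG)$ here, as in \cite{Zha23}, adds no new elements; see Remark \ref{rem:domain}.

\section{The proofs and an example}\label{sec:proofs}

\subsection{Fourier multipliers on quantum groups}\label{subsec:main}
We begin with the case $p=2$.

\begin{lem}\label{lem:key}
Let $2\le q<\infty$, $1/s=1/2-1/q$, and $a\in L_{s,\infty}(\QG)$ with $\|a\|_{s,\infty}\le1$. For every $y\in L_2(\QG)$ we have $ay\in L_1(\QG)+L_2(\QG)$ and
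\[
\|\F(ay)\|_q\le\sqrt{8q}\,\|y\|_2 .
\]
\end{lem}

\begin{proof}
If $q=2$, then $a$ is a contraction and the claim is clear. Let $q>2$, so that $2<s<\infty$. For $j\in\Z$ put
\[
e_j=\chi_{(2^j,2^{j+1}]}(|a|),\qquad c_j=\|e_jy\|_2,\qquad f_j=\F(ae_jy).
\]
The $e_j$ are mutually orthogonal, so $\sum_jc_j^2\le\|y\|_2^2$. Since $\varphi(e_j)\le2^{-js}$, we have
\begin{equation}\label{eq:pieces}
\|ae_j\|_\infty\le2^{j+1},\qquad\|ae_j\|_2\le2^{j+1-js/2}.
\end{equation}
Now $\|f_j\|_2\le\|ae_j\|_\infty c_j$ and $\|f_j\|_\infty\le\|ae_jy\|_1\le\|ae_j\|_2\,c_j$ by Proposition \ref{prop:fourier}. Hence \eqref{eq:calculus} gives
\begin{equation}\label{eq:one piece}
\|f_j\|_t\le2^{j+1-js(1/2-1/t)}c_j=2\cdot2^{js(1/t-1/q)}c_j,\qquad2\le t\le\infty.
\end{equation}
Define $q_+$ and $q_-$ by $1/q_\pm=1/q\pm2/(qs)$. Both lie in $(2,\infty)$, because $2/(qs)$ is smaller than $1/q$ and than $1/s$. For $j\le k$, H\"older's inequality and \eqref{eq:one piece} yield
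\begin{equation}\label{eq:two pieces}
\|f_kf_j^*\|_{q/2}=\|f_jf_k^*\|_{q/2}\le\|f_j\|_{q_+}\|f_k\|_{q_-}\le4\cdot4^{-(k-j)/q}c_jc_k .
\end{equation}
Therefore, for every finite set $J\subset\Z$,
\begin{equation}\label{eq:sum}
\Big\|\sum_{j\in J}f_j\Big\|_q^2=\Big\|\sum_{j,k\in J}f_jf_k^*\Big\|_{q/2}
\le4\sum_{j,k\in J}4^{-|j-k|/q}\,\frac{c_j^2+c_k^2}{2}\le8q\sum_{j\in J}c_j^2,
\end{equation}
as $\sum_{n\in\Z}4^{-|n|/q}=1+2/(4^{1/q}-1)\le1+q/\log2\le2q$. So $\sum_jf_j$ converges in $L_q(\widehat{\QG})$ to an element of norm at most $\sqrt{8q}\,\|y\|_2$.

It remains to identify this element. By \eqref{eq:pieces}, $a=\sum_{j\ge0}ae_j+\sum_{j<0}ae_j$, where the first series converges in $L_2$ and the second in $L_\infty$. Thus $ay=\sum_jae_jy$ in $L_1+L_2$. It follows that $\F(ay)=\sum_jf_j$ in $L_\infty+L_2$, and hence in measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
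The case $p=q=2$ is clear, so let $r<\infty$ and $\|x\|_{r,\infty}=1$. Define $\theta\in[0,1]$ by
\[
\frac{\theta}{r}=\frac12-\frac1q,\qquad\text{so that}\qquad\frac{1-\theta}{r}=\frac12-\frac1{p'}.
\]
With the polar decomposition $x=u|x|$ and the convention $|x|^0=1$, write
\begin{equation}\label{eq:factor}
x=ab,\qquad a=u|x|^\theta,\qquad b=|x|^{1-\theta}.
\end{equation}
Then $\|a\|_{r/\theta,\infty}\le1$ and $\|b\|_{r/(1-\theta),\infty}\le1$. So Lemma \ref{lem:key} applies to $a$ with the exponent $q$, and to $b$ with the exponent $p'$.

Let $y\in L_2(\QG)$ with $\F(y)\in L_p(\widehat{\QG})$, and put $z_n=\chi_{[0,n]}(b)by$. Both $z_n$ and $bz_n$ belong to $L_2(\QG)$, and
\[
\|z_n\|_2^2=\varphi(y^*bz_n)=\widehat{\varphi}\big(\F(y)^*\F(bz_n)\big)
\le\|\F(y)\|_p\|\F(bz_n)\|_{p'}\le\sqrt{8p'}\,\|\F(y)\|_p\|z_n\|_2 .
\]
By monotone convergence, $by\in L_2(\QG)$ and $\|by\|_2\le\sqrt{8p'}\,\|\F(y)\|_p$. Hence $xy=a(by)$ lies in $L_1(\QG)+L_2(\QG)$, and
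\[
\|\F(xy)\|_q\le\sqrt{8q}\,\|by\|_2\le8\sqrt{p'q}\,\|\F(y)\|_p.\qedhere
\]
\end{proof}

\begin{example}
For $p=2$ and for $p=q'$, the constant has the best possible order as $q\to\infty$. Take $\QG=\Z$, so that $\widehat{\QG}$ is the circle, and let $q>2$ and $1/s=1/2-1/q$. Put $\phi(n)=n^{-1/s}$ for $n\ge1$, and $y(n)=n^{-1/2}$ for $1\le n\le N=\lceil e^q\rceil$, both being zero elsewhere. Then $\|\phi\|_{s,\infty}=1$ and $\|y\|_2^2=\sum_{n=1}^N1/n\ge q$. On the arc $\{e^{it}:|t|\le1/N\}$ the real part of $\F(\phi y)$ is at least $\frac12\|y\|_2^2$. Thus
\[
\|m_\phi:L_2\to L_q\|\ge\tfrac12(\pi N)^{-1/q}\|y\|_2\ge c\sqrt q
\]
with an absolute constant $c>0$. Consequently $m_{\phi^2}=m_\phi m_\phi^*:L_{q'}\to L_q$ has norm at least $c^2q$, while $\|\phi^2\|_{s/2,\infty}=1$.
\end{example}

\subsection{Non-unimodular groups}\label{subsec:nonunimodular}
Let $G$ be a locally compact group with left Haar measure $\mu$, modular function $\delta$ and left regular representation $\lambda$. Let $L_t(\widehat{G})$ be the spatial $L_t$-space \cite{Hil81} of $\lambda(G)''$ with respect to the canonical weight on the commutant. Its elements are closed densely defined operators on $L_2(G)$, and sums and products are the closures of the algebraic ones. There is a contractive functional $\tr$ on $L_1(\widehat{G})$. H\"older's inequality and the identities $\|f^*\|_t=\|f\|_t$ and $\|f\|_t^2=\|ff^*\|_{t/2}$ hold as before.

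For $2\le t\le\infty$ and $y\in L_{t'}(G)$, let $\F_{t'}(y)$ be the operator
\[
\xi\mapsto y*(\delta^{1/t}\xi),
\]
defined for those $\xi\in L_2(G)$ whose image lies in $L_2(G)$. The Hausdorff--Young theorem of Terp \cite{Ter17} states that $\F_{t'}$ is a linear contraction from $L_{t'}(G)$ to $L_t(\widehat{G})$. For $1<p\le2$, the inverse transform $\check h\in L_{p'}(G)$ of $h\in L_p(\widehat{G})$ is then defined by duality:
\[
\int_G\check h\,\overline{z}\,d\mu=\tr\big(h\,\F_p(z)^*\big),\qquad z\in L_p(G).
\]
Formally, $h=\lambda(\check h)\delta^{1/p}$. Given $\phi\in L_{r,\infty}(G)$, let $E_n=\{1/n\le|\phi|\le n\}$. Then $\chi_{E_n}\phi\in L_r(G)$, so $\chi_{E_n}\phi\check h\in L_{q'}(G)$. We set
\begin{equation}\label{eq:def nonunimodular}
m_\phi(h)=\lim_{n\to\infty}\F_{q'}(\chi_{E_n}\phi\check h),
\end{equation}
provided that the limit exists in $L_q(\widehat{G})$. By dominated convergence, $m_\phi(h)=\F_{q'}(\phi\check h)$ whenever $\phi\check h\in L_{q'}(G)$.

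\begin{proof}[Proof of Theorem \ref{thm:nonunimodular}]
We first show that, for $2\le q<\infty$ and $1/s=1/2-1/q$,
\begin{equation}\label{eq:key nonunimodular}
\|\F_{q'}(ay)\|_q\le\sqrt{8q}\,\|y\|_2\qquad\text{if }\|a\|_{s,\infty}\le1,\ y\in L_2(G),\ ay\in L_{q'}(G).
\end{equation}
We may assume $q>2$, and we take $e_j$, $c_j$ and $q_\pm$ from the proof of Lemma \ref{lem:key}. The only new point is that the transform now depends on the exponent. This is harmless, since
\begin{equation}\label{eq:shift}
\F_{q'}(v)\F_{q'}(w)^*=\F_{q_+'}(v)\F_{q_-'}(w)^*,\qquad v,w\in L_1(G)\cap L_2(G).
\end{equation}
To see this, let $v,w,\xi\in C_c(G)$. Fubini's theorem gives $\F_{t'}(w)^*\xi=\delta^{1/t}\lambda(w)^*\xi\in C_c(G)$. As $1/q_++1/q_-=2/q$, both sides of \eqref{eq:shift} send $\xi$ to $\lambda(v)\delta^{2/q}\lambda(w)^*\xi$. Their difference in $L_{q/2}(\widehat{G})$ is a closed operator that vanishes on a dense subspace, so it is zero. By the inequalities of H\"older and Terp, both sides are continuous in $v,w\in L_1(G)\cap L_2(G)$, and \eqref{eq:shift} follows by density.

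Put $y_j=ae_jy$ and $f_j=\F_{q'}(y_j)$. From \eqref{eq:pieces} we get, in place of \eqref{eq:one piece},
\[
\|\F_{t'}(y_j)\|_t\le\|y_j\|_{t'}\le\|y_j\|_2^{2/t}\|y_j\|_1^{1-2/t}\le2\cdot2^{js(1/t-1/q)}c_j .
\]
By \eqref{eq:shift}, the final bound for $\|f_jf_k^*\|_{q/2}$ in \eqref{eq:two pieces} remains valid, and so does \eqref{eq:sum}. Since $\sum_jy_j=ay$ in $L_{q'}(G)$, this proves \eqref{eq:key nonunimodular}.

As before, we may assume that $r<\infty$ and $\|\phi\|_{r,\infty}=1$, and we write $\phi=ab$ as in \eqref{eq:factor}. Let $h\in L_p(\widehat{G})$ and $z_n=\chi_{E_n}b\check h$. The set $E_n$ has finite measure, and $a$ and $b$ are bounded on it. So $z_n\in L_2(G)$, $bz_n\in L_p(G)$ and $az_n\in L_{q'}(G)$. By \eqref{eq:key nonunimodular} for $b$ and $p'$,
\[
\|z_n\|_2^2=\int_G\check h\,\overline{bz_n}\,d\mu=\tr\big(h\,\F_p(bz_n)^*\big)\le\sqrt{8p'}\,\|h\|_p\|z_n\|_2 .
\]
Since the sets $E_n$ increase, $(z_n)$ converges in $L_2(G)$ to a function of norm at most $\sqrt{8p'}\,\|h\|_p$. By \eqref{eq:key nonunimodular} for $a$ and $q$, the sequence $\F_{q'}(az_n)=\F_{q'}(\chi_{E_n}\phi\check h)$ is Cauchy in $L_q(\widehat{G})$, and its limit has norm at most $8\sqrt{p'q}\,\|h\|_p$.
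\end{proof}

\subsection{Remarks}

\begin{rem}
Subsection \ref{subsec:main} applies word for word to any two von Neumann algebras with normal semifinite faithful traces, and to any linear map $\F$ with the two properties in Proposition \ref{prop:fourier}. One such map sends a function on $X\times X$, for a set $X$, to the operator on $\ell_2(X)$ with that matrix. This gives the Schur multiplier theorem \cite[Theorem 1.7]{Zha23} with the constant $8\sqrt{p'q}$. We do not reprove the Paley-type inequality \cite[Theorem 1.4]{Zha23}, which Theorem \ref{thm:main} does not need.
\end{rem}

\begin{rem}\label{rem:domain}
If $y\in L_1(\QG)+L_2(\QG)$ and $\F(y)\in L_p(\widehat{\QG})$ with $p\le2$, then $y\in L_2(\QG)$. So the initial domain in Definition \ref{def:multiplier} is the one used in \cite{Zha23}. Indeed, $\F(y)\in L_p\cap(L_\infty+L_2)\subset L_2$. By Proposition \ref{prop:fourier}(2), it is therefore enough to show that $\F(y_1)=\F(y_2)$ with $y_i\in L_i(\QG)$ forces $y_1=y_2$.

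Let $\mathcal{C}=\{z\in\n_\varphi:\F(z)\in L_1(\widehat{\QG})\}$. By the biduality theorem $\widehat{\widehat{\Lambda}}=\Lambda$ of \cite{KV00,KV03}, $\mathcal{C}$ contains the set $\widehat{\lambda}(\widehat{\I})$ attached to $\widehat{\QG}$, and so it is a $\sigma$-strong$^*$-norm core for $\Lambda$. For $z\in\mathcal{C}$, the identity $\varphi(z^*w)=\widehat{\varphi}(\F(z)^*\F(w))$ holds for $w\in L_2(\QG)$, and by continuity for $w\in L_1(\QG)$. Thus $\varphi(z^*y_1)=\varphi(z^*y_2)$ for all $z\in\mathcal{C}$, hence for all $z\in\n_\varphi$, and $y_1=y_2$.
\end{rem}

\end{document}
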